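\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\indeg}{\operatorname{indeg}}
\newcommand{\outdeg}{\operatorname{outdeg}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title[Integer flows and arbitrary triangulations of flow polytopes]{Fox derivatives, integer flows and arbitrary triangulations of flow polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

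\begin{abstract}
By the Postnikov--Stanley theorem, the normalized volume of the flow polytope of a graph counts certain integer flows on the graph, and equally certain integer flows on its reverse. This is known to hold simplex by simplex for framed triangulations and for triangulations of a product of two simplices. We extend it to every triangulation of every unit flow polytope. To each simplex we attach a determinant of Fox derivatives that refines its volume, and we prove that over any triangulation these determinants add up to the generating function of the integer flows. Each triangulation thus gives an integer matrix, indexed by the two sets of flows, with all row and column sums equal to one. It is a permutation matrix for framed triangulations, for pulling triangulations, and whenever the simplices are bases of the free group of routes. We show that the matrix determines any regular triangulation, which answers a question of Morales and Shi. Finally, the same determinants express the sparse resultant of any unit flow polytope as a single B\'ezout determinant whose size is the volume.
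\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}
Let $G$ be a directed graph on $\{0,1,\dots,n+1\}$ whose edges point from smaller to larger vertices, with unique source $0$ and unique sink $n+1$. Multiple edges are allowed. The \emph{flow polytope} $\F_G$ consists of the nonnegative flows of value one from the source to the sink. Its vertices are the \emph{routes}, the directed paths from $0$ to $n+1$. Put $d_i=\indeg_G(i)-1$, and let $\Phi(G)$ be the set of nonnegative integer flows on $G$ with net flow vector $(0,d_1,\dots,d_n,-\sum_i d_i)$. Most volume computations for flow polytopes start from the following theorem. Throughout, volume means normalized volume.

\begin{theorem}[Postnikov--Stanley; Baldoni--Vergne \cite{BV}]\label{thm:PS}
$\vol\F_G=\#\Phi(G)$.
\end{theorem}

For the complete graph this number is the product of Catalan numbers conjectured by Chan, Robbins and Yuen \cite{CRY}. Zeilberger \cite{Z} derived the product from the Morris identity, and Shyntas \cite{Shy} recently proved it combinatorially using a refinement due to Morales and Shi \cite{MS}.

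Reversing all edges gives a graph $G^r$ with the same flow polytope. A unimodular triangulation of $\F_G$ therefore has as many simplices as $\Phi(G)$ has elements, and as many as $\Phi(G^r)$ has. One would like to read both flows off each simplex. This has been done in two settings. The first is the graph $G(p,q)$ with $p$ edges $(0,1)$ and $q$ edges $(1,2)$. Its flow polytope is $\Delta^{p-1}\times\Delta^{q-1}$, whose simplices are the spanning trees of $K_{p,q}$.

\begin{theorem}[Postnikov \cite{Pos}; Galashin--Nenashev--Postnikov \cite{GNP}]\label{thm:GNP}
For every triangulation of $\Delta^{p-1}\times\Delta^{q-1}$, the two degree vectors of a tree, with one subtracted from each entry, give bijections from the simplices to $\Phi(G(p,q))$ and to $\Phi(G(q,p))$. The resulting bijection between these two sets determines the triangulation.
\end{theorem}

In the second setting the graph is arbitrary, but the triangulation is one of those that Danilov, Karzanov and Koshevoy (DKK) \cite{DKK} construct from a framing $\preceq$.

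\begin{theorem}[M\'esz\'aros--Morales--Striker \cite{MMS}; Morales--Shi \cite{MS}]\label{thm:MS}
Counting prefixes of routes gives a bijection $\Omega_{G,\preceq}$ from the simplices of a DKK triangulation to $\Phi(G)$. Counting suffixes gives one to $\Phi(G^r)$. Together they give a bijection $\Theta_{G,\preceq}\colon\Phi(G)\to\Phi(G^r)$.
\end{theorem}

Morales and Shi used $\Theta_{G,\preceq}$ to explain a symmetry of the Morris identity, and they asked for an analogue of the second half of Theorem~\ref{thm:GNP} for these maps \cite[Section~7.5]{MS}. Framed triangulations have since been extended to other net flow vectors \cite{GHY,Ber}. To our knowledge, however, the known correspondences for general graphs all depend on a framing or on a sequence of reductions. We give a rule that depends only on the simplex, applies to all triangulations of all the polytopes $\F_G$, and specializes to the bijections in both theorems.

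\subsection{A refinement of the volume formula for every triangulation}
Take variables $x_e,y_e$ for each edge $e$, and write $x^f=\prod_e x_e^{f(e)}$. We identify paths and sets of edges with their indicator vectors. If $e$ is an edge of a route $R$, let $R_{<e}$ and $R_{>e}$ be the parts of $R$ before and after $e$. Set
\[
\partial_eR=y^{R_{<e}}\,x^{R_{>e}}\quad\text{if }e\in R,\qquad \partial_eR=0\quad\text{otherwise}.
\]
This is a two-sided form of the Fox derivative \cite{Fox} of the word $R$. Let $T$ consist of one incoming edge at each of the vertices $1,\dots,n$. The \emph{Jacobian} of a full-dimensional simplex $\sigma$ spanned by routes is
\begin{equation}\label{eq:J}
J_\sigma(x,y)=\pm\,y^{-T}\det\bigl(\partial_eR\bigr)_{R\in\sigma,\;e\notin T},
\end{equation}
with the sign that makes $J_\sigma(\one,\one)$ positive. We will see that $J_\sigma$ is an integer polynomial independent of $T$, and that $J_\sigma(\one,\one)=\vol\sigma$. Let $H_G(x)$ be the sum of $x^f$ over the nonnegative integer flows with net flow $d_i$ at each $i\in[n]$ and arbitrary net flow at the source.

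\begin{theorem}\label{thm:main}
Let $\tau$ be any triangulation of $\F_G$ whose vertices are routes. It need not be regular or unimodular. Then
\begin{equation}\label{eq:series}
\sum_{\sigma\in\tau}\frac{J_\sigma(x,\one)}{\prod_{R\in\sigma}(1-x^R)}=H_G(x).
\end{equation}
Moreover,
\begin{equation}\label{eq:main}
\sum_{\sigma\in\tau}J_\sigma(x,\one)=\sum_{f\in\Phi(G)}x^f,
\qquad
\sum_{\sigma\in\tau}J_\sigma(\one,y)=\sum_{g\in\Phi(G^r)}y^g .
\end{equation}
\end{theorem}

Setting $x=\one$ in \eqref{eq:main} gives Theorem~\ref{thm:PS}, which is not used in the proof. We also obtain a cell-by-cell form of the Lidskii volume formula for every fine mixed subdivision (Corollary~\ref{cor:Lidskii}).

\subsection{The symmetry between $G$ and $G^r$}
Every monomial of $J_\sigma$ has the form $x^fy^g$ with $f\in\Phi(G)$ and $g\in\Phi(G^r)$. We can therefore define an integer matrix $\Theta_\tau$ by
\[
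\sum_{\sigma\in\tau}J_\sigma(x,y)=\sum_{f\in\Phi(G),\;g\in\Phi(G^r)}\Theta_\tau(f,g)\,x^fy^g .
\]
By \eqref{eq:main}, each row and each column of $\Theta_\tau$ sums to one. Call $\tau$ \emph{monomial} if each $J_\sigma$ is a single monomial $x^{f_\sigma}y^{g_\sigma}$.

\begin{theorem}\label{thm:bij}
If $\tau$ is monomial, then $\sigma\mapsto f_\sigma$ and $\sigma\mapsto g_\sigma$ are bijections from $\tau$ to $\Phi(G)$ and $\Phi(G^r)$. Furthermore, each flow counted by $H_G$ is uniquely of the form $f_\sigma+\sum_{R\in\sigma}m_RR$ with $\sigma\in\tau$ and $m_R\in\Z_{\ge0}$. The following triangulations are monomial:
\begin{enumerate}
\item[(i)] all pulling triangulations;
\item[(ii)] all triangulations in which the routes of each simplex, viewed as words in the free group on the edges, generate a subgroup containing every route;
\item[(iii)] all DKK triangulations, for which $\Theta_\tau$ is the permutation matrix of $\Theta_{G,\preceq}$;
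\item[(iv)] all triangulations of $\F_{G(p,q)}$, for which the bijections are those of Theorem~\ref{thm:GNP}.
\end{enumerate}
\end{theorem}

For other triangulations $\Theta_\tau$ can have negative entries (Example~\ref{ex:negative}), so in general it is a signed correspondence. Our next result holds with or without signs.

\begin{theorem}\label{thm:rigid}
Let $\tau$ be a regular triangulation of $\F_G$ and let $\tau'$ be any triangulation. If $\Theta_\tau=\Theta_{\tau'}$, then $\tau=\tau'$. In particular, $\Theta_{G,\preceq}$ determines the DKK triangulation among all triangulations of $\F_G$.
\end{theorem}

\subsection{A determinantal formula for the resultant}
Let $D=\dim\F_G$, and consider polynomials $F_i=\sum_Ra_{i,R}\,x^R$ for $0\le i\le D$, where $R$ runs over the routes and the coefficients are indeterminates. Their \emph{sparse resultant} $\Res_G\in\Z[a]$ is the Chow form of the toric variety of $\F_G$ \cite{GKZ}. Extend $\partial_e$ linearly, and define a matrix $B_G$ by
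\begin{equation}\label{eq:B}
y^{-T}\det\bigl(\partial_eF_i\bigr)_{0\le i\le D,\;e\notin T}=\sum_{f\in\Phi(G),\;g\in\Phi(G^r)}B_G(f,g)\,x^fy^g .
\end{equation}

\begin{theorem}\label{thm:res}
For every $G$ we have $\det B_G=\pm\Res_G$.
\end{theorem}

When $\F_G$ is a cube, \eqref{eq:B} is the construction of B\'ezout and Dixon \cite{Dix}. Determinantal formulas for products of simplices are studied in \cite{SZ,WZ,DE}. For a general polytope, constructions of this kind may produce extraneous factors or matrices that are not square.

\subsection{Outline}
Section~\ref{sec:bg} fixes notation and describes the facets of $\F_G$. Section~\ref{sec:J} develops the properties of the Jacobian. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}, Theorems~\ref{thm:bij} and \ref{thm:rigid} in Section~\ref{sec:sym}, and Theorem~\ref{thm:res} in Section~\ref{sec:res}. Section~\ref{sec:final} lists what remains open.

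\section{Background and Notation}\label{sec:bg}

\subsection{Flow polytopes and their triangulations}
We call a graph as in the introduction a \emph{flow graph}. Each of its edges lies on a route. Any nonempty union of routes is again a flow graph after relabeling. We write $E$ for the edge set, which we identify with that of $G^r$, and we call $1,\dots,n$ the \emph{inner} vertices. Net flow means outflow minus inflow, and $\F^\Z_G(\mathbf a)$ is the set of nonnegative integer flows with net flow vector $\mathbf a$. We have
\begin{equation}\label{eq:dim}
D=\dim\F_G=|E|-n-1 .
\end{equation}

An \emph{in-selection} is a set of one incoming edge at each inner vertex, and an \emph{out-selection} is a set of one outgoing edge at each inner vertex. Let $L\subseteq\Z^E$ be the lattice of vectors with net flow zero at the inner vertices. Every nonnegative vector of $L$ is a sum of routes, and it follows that the routes generate $L$. For an in-selection $T$, the coordinates outside $T$ identify $L$ with $\Z^{D+1}$.

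A \emph{simplex} is a set of $D+1$ affinely independent routes, identified with its convex hull. Its volume is the index in $L$ of the lattice it generates. A \emph{triangulation} is a face-to-face subdivision of $\F_G$ into simplices, and its $(D-1)$-dimensional faces are its \emph{walls}. It is \emph{regular} if its simplices are the maximal domains of linearity of a convex function. Given a total order on the routes, the \emph{pulling} triangulation is obtained by joining the first route to the pulling triangulations of the facets that do not contain it. See \cite{DRS} for these notions.

\subsection{Facets}
For a facet $\mathcal E$ of $\F_G$, let $G_{\mathcal E}$ be the union of the routes in $\mathcal E$. Faces of $\F_G$ are defined by the vanishing of coordinates, so $\mathcal E=\F_{G_{\mathcal E}}$.

\begin{lemma}\label{lem:ear}
The edges of $G$ outside $G_{\mathcal E}$ form a directed path $Q_{\mathcal E}$ that meets $G_{\mathcal E}$ exactly in its two endpoints. If $e_{\mathcal E}$ is its last edge, then a route lies in $\mathcal E$ if and only if it avoids $e_{\mathcal E}$.
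\end{lemma}

\begin{proof}
A route outside $\mathcal E$ contains a subpath $Q$ that has no edge in $G_{\mathcal E}$ and meets $G_{\mathcal E}$ exactly in its endpoints. By \eqref{eq:dim}, the flow polytope of $G_{\mathcal E}\cup Q$ has dimension $D$. It is a face of $\F_G$, so it equals $\F_G$, and hence $G=G_{\mathcal E}\cup Q$. A route then uses either all edges of $Q$ or none.
\end{proof}

\subsection{Framings}\label{sec:framings}
A \emph{framing} $\preceq$ orders the incoming edges and the outgoing edges at each inner vertex $v$. It induces a total order on the paths from $0$ to $v$, in which two paths are compared at the vertex where they last merge. It likewise orders the paths from $v$ to $n+1$, by the vertex where they first split. Two routes are \emph{coherent} if there is no common inner vertex at which their initial parts and their final parts are in strictly opposite orders. The maximal sets of pairwise coherent routes are the simplices of a regular unimodular triangulation \cite{DKK}.

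For a simplex $\sigma$ and an edge $e$, let $\pi_\sigma(e)$ be the number of distinct paths $R_{<e}$ with $e\in R\in\sigma$. The map of Theorem~\ref{thm:MS} is $\Omega_{G,\preceq}(\sigma)=\pi_\sigma-\one$. Reversal carries a DKK triangulation for $G$ to one for $G^r$, and $\Theta_{G,\preceq}$ sends $\pi_\sigma-\one$ to the corresponding vector for the reversed simplex.

\section{The Jacobian of a simplex}\label{sec:J}

Write $\nabla R=(\partial_eR)_{e\in E}$. Let $N$ be the matrix with rows indexed by the inner vertices and columns indexed by $E$, where $N_{v,e}=x_e$ if $e$ leaves $v$, $N_{v,e}=-y_e$ if $e$ enters $v$, and $N_{v,e}=0$ otherwise. Let $N_T$ be its submatrix with columns in $T$. Since $G$ is acyclic, $N_T$ is triangular for every selection $T$, and
\begin{equation}\label{eq:NT}
\det N_T=\pm y^T\ \text{ for an in-selection},\qquad \det N_T=\pm x^T\ \text{ for an out-selection}.
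\end{equation}
Thus $W=\ker N$ has dimension $D+1$, and the coordinates outside any selection are coordinates on $W$. This holds over $\mathbb Q(x,y)$, and also when the variables are given nonzero values in any field.

If $R$ enters $v$ by $e$ and leaves by $e'$, then $y_e\,\partial_eR=x_{e'}\,\partial_{e'}R$. Hence $\nabla R\in W$ for every route. We will use the linear functionals
\[
\alpha(w)=\sum_{e\text{ leaves }0}x_ew_e,\qquad \beta(w)=\sum_{e\text{ enters }n+1}y_ew_e,
\]
which satisfy
\begin{equation}\label{eq:ab}
\alpha(\nabla R)=x^R,\qquad \beta(\nabla R)=y^R .
\end{equation}

Fix an order on $E$ and an in-selection $T_0$. For any routes $R_0,\dots,R_D$, independent or not, set
\[
J(R_0,\dots,R_D)=y^{-T_0}\det(\partial_eR_i)_{0\le i\le D,\;e\notin T_0}.
\]
This is alternating in the routes. For a simplex $\sigma$ it equals $\pm J_\sigma$.

\begin{lemma}\label{lem:basic}
Let $J=J(R_0,\dots,R_D)$.
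\begin{enumerate}
\item[(a)] The determinant $\det(\partial_eR_i)_{i,\,e\notin T}$ equals $\pm y^TJ$ for every in-selection $T$, and $\pm x^TJ$ for every out-selection $T$. In particular, reversing the graph exchanges $x$ and $y$ in $J_\sigma$.
\item[(b)] We have $J\in\Z[x,y]$. Each monomial $x^fy^g$ of $J$ satisfies $f\in\Phi(G)$, $g\in\Phi(G^r)$ and
\begin{equation}\label{eq:bary}
f+g+\one=R_0+\dots+R_D .
\end{equation}
\item[(c)] For every simplex, $J_\sigma(\one,\one)=\vol\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the vectors $\nabla R_i$ are dependent, all determinants in (a) vanish. Otherwise they form a basis of $W$, and the rows of $N$ form a basis of its orthogonal complement. Complementary maximal minors of two such bases are proportional up to sign. Now (a) follows from \eqref{eq:NT}.

By (a), $J$ becomes an integer polynomial when multiplied by a monomial in $y$, and also when multiplied by a monomial in $x$. So $J\in\Z[x,y]$. A term of the determinant for $T_0$ assigns the edges $e\notin T_0$ bijectively to routes containing them. Its $x$-exponent $f$ is a sum of paths to the sink, one starting at the head of each $e\notin T_0$. Exactly $d_v$ of these paths start at the inner vertex $v$, and none starts at the source. Thus $f\in\Phi(G)$. Adding the identities $R_{<e}+e+R_{>e}=R$ and accounting for $y^{-T_0}$ gives \eqref{eq:bary}. The same argument with an out-selection shows that $g\in\Phi(G^r)$.

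For (c), note that $\nabla R=R$ at $x=y=\one$. So $J(\one,\one)$ is the determinant of the routes in a basis of $L$.
\end{proof}

The next lemma is the reason that the sum in \eqref{eq:series} does not depend on $\tau$. Put
\[
Z(R_0,\dots,R_D)=\frac{J(R_0,\dots,R_D)(x,\one)}{\prod_{i=0}^D(1-x^{R_i})}.
\]

\begin{lemma}[Cocycle Lemma]\label{lem:cocycle}
For any routes $P,R_0,\dots,R_D$,
\[
Z(R_0,\dots,R_D)=\sum_{j=0}^D(-1)^jZ(P,R_0,\dots,\widehat{R_j},\dots,R_D).
\]
\end{lemma}

\begin{proof}
Cramer's rule in the $(D+1)$-dimensional space $W$ gives
\[
J(R_0,\dots,R_D)\,\nabla P=\sum_{j=0}^D(-1)^jJ(P,R_0,\dots,\widehat{R_j},\dots,R_D)\,\nabla R_j .
\]
Set $y=\one$ and apply $\beta-\alpha$. By \eqref{eq:ab}, this replaces each $\nabla R$ by $1-x^R$. Then divide by $(1-x^P)\prod_i(1-x^{R_i})$.
\end{proof}

\begin{lemma}[Facet Lemma]\label{lem:facet}
Let $\omega=\{R_1,\dots,R_D\}$ be a simplex of a facet $\mathcal E$, and let $J_\omega$ be its Jacobian computed in $G_{\mathcal E}$. Let $P$ be a route of $G$. If $P\in\mathcal E$, then $J(P,R_1,\dots,R_D)=0$. Otherwise write $P=P'Q_{\mathcal E}P''$ as a concatenation of paths. Then
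\[
J_{\omega\cup\{P\}}=y^{P'}x^{P''}J_\omega .
\]
\end{lemma}

\begin{proof}
Adding the edges of $Q_{\mathcal E}$ other than $e_{\mathcal E}$ to an in-selection of $G_{\mathcal E}$ gives an in-selection of $G$. The columns of the determinant for $G$ are then those for $G_{\mathcal E}$ together with $e_{\mathcal E}$. This last column vanishes in the rows $R_1,\dots,R_D$. In the row $P$ its entry is $0$ if $P\in\mathcal E$, and $y^{P'}y^{Q_{\mathcal E}\setminus e_{\mathcal E}}x^{P''}$ otherwise. Expanding along it proves the claim up to sign. Evaluating at $x=y=\one$ fixes the sign.
\end{proof}

\section{A recursive proof of Theorem~\ref{thm:main}}\label{sec:proof}

We show that both sides of \eqref{eq:series} satisfy the same recursion over the facets. We begin with the right-hand side.

\begin{lemma}\label{lem:H}
Suppose that $D\ge1$, and let $P$ be a route. Then
\[
(1-x^P)\,H_G=\sum_{\mathcal E}x^{P_{>e_{\mathcal E}}}\,H_{G_{\mathcal E}},
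\]
where the sum is over the facets $\mathcal E$ that do not contain $P$.
\end{lemma}

\begin{proof}
For any edge $e$, let $H_e$ be the generating function of the nonnegative integer flows on $G\setminus e$ with net flow $\indeg_{G\setminus e}(v)-1$ at every inner vertex $v$.

The series $(1-x^P)H_G$ counts those flows $f$ of $H_G$ that vanish on some edge of $P$. Let $e$ be the last such edge. Then $f-P_{>e}$ is a nonnegative flow on $G\setminus e$. Among the inner vertices, its net flow differs from that of $f$ only at the head of $e$, where it is smaller by one. So it is counted by $H_e$. Adding $P_{>e}$ inverts this map, and therefore
\[
(1-x^P)H_G=\sum_{e\in P}x^{P_{>e}}H_e .
\]
By Lemma~\ref{lem:ear}, distinct facets have distinct edges $e_{\mathcal E}$, and $e_{\mathcal E}\in P$ exactly when $P\notin\mathcal E$. It remains to show that $H_{e_{\mathcal E}}=H_{G_{\mathcal E}}$ and that $H_e=0$ for all other edges.

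In $G\setminus e_{\mathcal E}$, the vertices of $G_{\mathcal E}$ have the same indegrees as in $G_{\mathcal E}$. What is left of $Q_{\mathcal E}$ is a dead end whose vertices outside $G_{\mathcal E}$ have net flow zero, so it carries no flow. Thus $H_{e_{\mathcal E}}=H_{G_{\mathcal E}}$.

Now suppose that $H_e\ne0$. A vertex with no incoming edge cannot have net flow $-1$. So every inner vertex has positive indegree in $G\setminus e$, and is therefore reachable from the source. Let $U$ be the set of inner vertices from which the sink cannot be reached in $G\setminus e$. No edge of $G\setminus e$ leaves $U$, so the total net flow on $U$ is at most zero. Hence every vertex of $U$ has indegree one in $G\setminus e$.

If $G\setminus e$ had no route, then $U$ would contain all inner vertices and no edge of $G\setminus e$ would enter the sink. This would give $|E|-1=n$, contrary to $D\ge1$. So deleting $U$ from $G\setminus e$ leaves a flow graph, which has $|E|-1-|U|$ edges and $n-|U|$ inner vertices. By \eqref{eq:dim} it is $G_{\mathcal E}$ for a facet $\mathcal E$, and $e\in Q_{\mathcal E}$. If $e$ were not the last edge of $Q_{\mathcal E}$, its head would be an inner vertex of indegree zero in $G\setminus e$. Hence $e=e_{\mathcal E}$.
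\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove \eqref{eq:series} by induction on $D$. If $D=0$, then $G$ is a single route $R$, its Jacobian is $1$, and both sides equal $1/(1-x^R)$.

Let $D\ge1$ and fix a route $P$. Order the vertices of each wall $\omega$ arbitrarily. For a route $R$, let $\varepsilon(R,\omega)$ be the sign of $J(R,\omega)(\one,\one)$. It records on which side of the hyperplane through $\omega$ the route $R$ lies. Apply Lemma~\ref{lem:cocycle} to a simplex $\sigma\in\tau$, ordered so that $J(\one,\one)>0$. Since $J$ is alternating, we get
\begin{equation}\label{eq:walls}
\frac{J_\sigma(x,\one)}{\prod_{R\in\sigma}(1-x^R)}=\sum_{R\in\sigma}\varepsilon(R,\sigma\setminus R)\,Z(P,\sigma\setminus R).
\end{equation}

Sum \eqref{eq:walls} over $\tau$. An interior wall belongs to two simplices, which lie on opposite sides of it, so its two terms cancel. Every other wall $\omega$ lies in a facet $\mathcal E$ and belongs to a single simplex $\omega\cup\{R\}$. If $P\in\mathcal E$, its term is zero by Lemma~\ref{lem:facet}. If $P\notin\mathcal E$, then $P$ and $R$ lie on the same side of $\omega$, and by the same lemma its term is
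\[
\frac{x^{P_{>e_{\mathcal E}}}}{1-x^P}\cdot\frac{J_\omega(x,\one)}{\prod_{R'\in\omega}(1-x^{R'})}.
\]
The walls in $\mathcal E$ form a triangulation of $\F_{G_{\mathcal E}}$. By induction, the left-hand side of \eqref{eq:series} therefore equals
\[
\frac1{1-x^P}\sum_{\mathcal E\not\ni P}x^{P_{>e_{\mathcal E}}}H_{G_{\mathcal E}},
\]
which is $H_G$ by Lemma~\ref{lem:H}.

Now set $x_e=0$ in \eqref{eq:series} for the edges leaving the source. Each $x^R$ becomes zero, $H_G$ becomes the generating function of $\Phi(G)$, and the Jacobians do not change, by Lemma~\ref{lem:basic}(b). This gives the first identity in \eqref{eq:main}. The second is the first one applied to $G^r$, by Lemma~\ref{lem:basic}(a).
\end{proof}

\begin{example}\label{ex:cube}
Let $G$ have two edges $a_i,b_i$ from $i-1$ to $i$ for $1\le i\le k$, so that $\F_G$ is the $k$-cube. Encode a route as a binary string with a $1$ in position $i$ when it uses $a_i$. Set $x=\one$, $y_{b_i}=1$ and $y_{a_i}=u_i$. No terms of $J_\sigma$ merge, because the values of $g$ on the edges $a_i$ determine $g$, and then $f$ by \eqref{eq:bary}.

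For $k=3$, take the triangulation with five simplices. The central simplex $\{000,110,101,011\}$ has volume $2$ and Jacobian $u_1+u_1u_2$. The corners at $001$, $010$, $100$ and $111$ have Jacobians $1$, $u_2$, $u_1^2$ and $u_1^2u_2$. The sum is $(1+u_1+u_1^2)(1+u_2)$, which is the generating function of $\Phi(G^r)$.
\end{example}

Theorem~\ref{thm:main} also applies to other net flow vectors. Let $G'$ be a graph on $\{1,\dots,n+1\}$, with edges directed upward, such that $o_i=\outdeg_{G'}(i)-1\ge0$ for $i\in[n]$. Form $G$ by adding a source $0$ and one edge $(0,i)$ for each $i\in[n]$. Then $\F_G$ is the Cayley polytope of the polytopes $\F_{G'}(\mathbf e_i-\mathbf e_{n+1})$. By the Cayley trick \cite[Section~9.2]{DRS}, its triangulations correspond to the fine mixed subdivisions of
\[
\F_{G'}\Bigl(a_1,\dots,a_n,-\sum_ia_i\Bigr)=\sum_ia_i\,\F_{G'}(\mathbf e_i-\mathbf e_{n+1}),\qquad a_i>0 .
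\]
Say that a simplex has \emph{type} $\mathbf j$ if exactly $j_i+1$ of its routes begin with $(0,i)$.

\begin{corollary}\label{cor:Lidskii}
For every triangulation $\tau$ of this polytope $\F_G$ and every $\mathbf j\in\Z_{\ge0}^n$,
\[
\sum_{\sigma\in\tau\text{ of type }\mathbf j}J_\sigma(\one,y)=\prod_{i=1}^ny_{(0,i)}^{\,j_i}\sum_{g\in\F^\Z_{G'}(j_1-o_1,\dots,j_n-o_n,0)}y^g .
\]
\end{corollary}

\begin{proof}
Flows in $\Phi(G)$ vanish on the edges $(0,i)$. By \eqref{eq:bary}, every monomial of a simplex of type $\mathbf j$ therefore has $g(0,i)=j_i$ for all $i$. Extract these monomials from the second identity in \eqref{eq:main}.
\end{proof}

At $y=\one$ the right-hand side is the Kostant partition function that appears as a coefficient in the Lidskii formula of \cite{BV}.

\section{The symmetry between $G$ and $G^r$}\label{sec:sym}

\subsection{Simplices with monomial Jacobian}

\begin{proposition}\label{prop:free}
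Every simplex of a pulling triangulation has a monomial Jacobian. So does every simplex $\sigma$ whose routes generate, in the free group on $E$, a subgroup containing all routes.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:facet} by induction on $D$.

For the second we use the Magnus representation. Let $\Lambda=\Z[x^{\pm1},y^{\pm1}]$, take new variables $z_e$, and consider the homomorphism from the free group given by
\[
e\longmapsto\begin{pmatrix}y_e&z_e\\0&x_e\end{pmatrix}.
\qquad\text{It sends a route $R$ to}\qquad
\begin{pmatrix}y^R&\sum_e(\partial_eR)z_e\\0&x^R\end{pmatrix}.
\]
Identify the corner entry with $\nabla R$, and let $M$ be the $\Lambda$-span of the vectors $\nabla R$ with $R\in\sigma$. The upper triangular matrices with Laurent monomials on the diagonal and corner entry in $M$ form a group. Hence $\nabla R\in M$ for every route $R$. It follows that $J_\sigma$ divides $J_\rho$ in $\Lambda$ for every simplex $\rho$. Taking $\rho$ from a pulling triangulation shows that $J_\sigma$ is a unit of $\Lambda$. Since $J_\sigma(\one,\one)>0$, it is a monomial with coefficient one.
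\end{proof}

To compare with the earlier bijections, we compute the exponent for a class of simplices that includes both of the known cases.

\begin{definition}
Let $\sigma$ be a simplex and $v$ an inner vertex. Form a bipartite graph $\Upsilon_v$ by joining the path $R_{<e}$ to the edge $e$ whenever a route $R\in\sigma$ leaves $v$ by $e$. Repeated pairs count once. We call $\sigma$ \emph{tree-like} if every $\Upsilon_v$ is a forest.
\end{definition}

\begin{proposition}\label{prop:tree}
If $\sigma$ is tree-like, then $J_\sigma$ is a monomial with $x$-exponent $\pi_\sigma-\one$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$ the routes are the edges, $J_\sigma=1$ and $\pi_\sigma=\one$.

Let $n\ge1$. All edges entering the vertex $1$ come from the source, and every edge of $G$ is used by $\sigma$. So the nodes of $\Upsilon_1$ are the edges $e$ entering $1$ and the edges $e'$ leaving $1$. We call an edge $ee'$ of $\Upsilon_1$ a \emph{turn}. For each component of $\Upsilon_1$, every route of $\sigma$ carries equal flow on its entering nodes and on its leaving nodes. Since $\sigma$ spans $L\otimes\mathbb Q$, so does every route of $G$. Any entering edge and any leaving edge lie on a common route, so there is only one component. Thus $\Upsilon_1$ is a tree.

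Form $\widetilde G$ by deleting the vertex $1$ and adding, for each turn $ee'$, an edge from the source to the head of $e'$. This is a flow graph with $|E|-1$ edges and $n-1$ inner vertices. Each $R\in\sigma$ becomes a route $\widetilde R$ of $\widetilde G$, and these routes form a tree-like simplex $\widetilde\sigma$. Substitute $x_{ee'}=x_ex_{e'}$ and $y_{ee'}=y_ey_{e'}$. Then
\[
\partial_eR=\sum_{e'}x_{e'}\,\partial_{ee'}\widetilde R,\qquad
\partial_{e'}R=\sum_{e}y_e\,\partial_{ee'}\widetilde R,
\]
where the sums are over turns. The derivatives with respect to all other edges agree.

Take an out-selection $T$ of $G$, and let $t$ be its edge at the vertex $1$. Then $T\setminus t$ is an out-selection of $\widetilde G$. The two determinants of Lemma~\ref{lem:basic}(a) differ by the determinant of the substitution above, whose rows are the turns and whose columns are the nodes other than $t$. Root $\Upsilon_1$ at $t$. The only nonzero term of this determinant matches each node with the turn that leads to its parent. The matched entry is $x_{e'}$ if the parent is a leaving edge $e'$, and $y_e$ if it is an entering edge $e$. The root has $\deg t$ children, and any other node has one child fewer than its degree. After division by $x_t$ we obtain
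\[
J_\sigma=J_{\widetilde\sigma}\,\prod_{e'}x_{e'}^{\deg e'-1}\prod_ey_e^{\deg e-1}.
\]
By induction $J_{\widetilde\sigma}$ is a monomial. It does not involve the variables $x_{ee'}$, because the new edges leave the source. Finally, $\deg e'=\pi_\sigma(e')$, and $\pi_{\widetilde\sigma}=\pi_\sigma$ on the edges leaving $2,\dots,n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bij}]
If $\tau$ is monomial, the bijections follow by comparing coefficients in \eqref{eq:main}. The unique decomposition follows by comparing coefficients in \eqref{eq:series}. Parts (i) and (ii) are Proposition~\ref{prop:free}.

For (iii), draw the two sides of $\Upsilon_v$ on parallel lines, in the orders given by the framing. Coherence implies that no two edges cross, and a graph drawn in this way has no cycle. So each simplex is tree-like, and $f_\sigma=\Omega_{G,\preceq}(\sigma)$ by Proposition~\ref{prop:tree}. The same argument in $G^r$ identifies $g_\sigma$, by Lemma~\ref{lem:basic}(a). Hence $g_\sigma=\Theta_{G,\preceq}(f_\sigma)$.

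For (iv), a cycle in $\Upsilon_1$ would give a linear dependence among the routes of $\sigma$. So every simplex is tree-like, and the displayed formula in the proof of Proposition~\ref{prop:tree} gives the two degree vectors.
\end{proof}

\begin{example}\label{ex:negative}
In the notation of Example~\ref{ex:cube}, let $k=4$ and $\sigma=\{0000,0100,1010,1111,1001\}$. Use the out-selection $\{b_2,b_3,b_4\}$. The first two routes eliminate the columns $b_1$ and $a_2$, and what remains is
\[
\det\begin{pmatrix}1&u_1&0\\1&u_1u_2&u_1u_2u_3\\1&0&u_1\end{pmatrix}=u_1^2\,(u_2+u_2u_3-1).
\]
So $\sigma$ is unimodular, and its Jacobian has a coefficient $-1$. Giving height zero to the vertices of $\sigma$ and generic positive heights to the others produces a regular triangulation $\tau$ containing $\sigma$. By \eqref{eq:bary}, distinct simplices of $\tau$ share no monomial. Hence $\Theta_\tau$ has an entry $-1$.
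\end{example}

\subsection{Recovering the triangulation}
The matrix $\Theta_\tau$ records the volume and the barycenter of each simplex, and convexity does the rest. The second step is a variant of a known principle: Bourne, Pearce and Roper \cite{BPR} showed that a Laguerre tessellation is determined by the volumes and centroids of its cells.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $c_\sigma$ be the barycenter of $\sigma$. The simplices of a triangulation have distinct barycenters. By Lemma~\ref{lem:basic}, for each point $c$,
\[
\sum_{f+g+\one=(D+1)c}\Theta_\tau(f,g)=\begin{cases}\vol\sigma,&\text{if }c=c_\sigma\text{ for some }\sigma\in\tau,\\0,&\text{otherwise}.\end{cases}
\]
So $\tau$ and $\tau'$ have the same pairs $(c_\sigma,\vol\sigma)$.

Let $\psi$ be a convex function whose maximal domains of linearity are the simplices of $\tau$. Integrating with respect to normalized volume and using Jensen's inequality, we get
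\[
\int_{\F_G}\psi=\sum_{\sigma\in\tau}\psi(c_\sigma)\vol\sigma=\sum_{\sigma'\in\tau'}\psi(c_{\sigma'})\vol\sigma'\le\sum_{\sigma'\in\tau'}\int_{\sigma'}\psi=\int_{\F_G}\psi .
\]
Equality must hold for each $\sigma'$, so on $\sigma'$ the function $\psi$ agrees with a supporting affine function at $c_{\sigma'}$. Thus $\sigma'$ lies in a simplex $\sigma$ of $\tau$. The vertices of $\sigma'$ are vertices of $\F_G$, hence of $\sigma$, and so $\sigma'=\sigma$. The last assertion follows from Theorem~\ref{thm:bij}(iii), because DKK triangulations are regular.
\end{proof}

\section{The resultant of a flow polytope}\label{sec:res}

Let $V=\vol\F_G$. We use the following facts from \cite[Chapter~8]{GKZ}. The complex coefficient vectors for which $F_0,\dots,F_D$ have a common zero in $(\mathbb C^*)^E$ form a dense subset of an irreducible hypersurface, and $\Res_G$ is its primitive integer equation. Since the routes generate $L$, this polynomial is homogeneous of degree $V$ in the coefficients of each $F_i$.

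Write $B(x,y)$ for the left-hand side of \eqref{eq:B}. By the Cauchy--Binet formula,
\[
B(x,y)=\sum_{\{R_0,\dots,R_D\}}\det(a_{i,R_j})\;J(R_0,\dots,R_D).
\]
Lemma~\ref{lem:basic}(b) then shows that $B_G$ is well defined and has entries in $\Z[a]$. By Theorem~\ref{thm:main} it is a $V\times V$ matrix. The proof below follows the classical idea of diagonalizing a B\'ezoutian at the roots of a system.

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Give $a,x,y$ values in a field, with all $x_e$ and $y_e$ nonzero. Then $B(x,y)=0$ if and only if the vectors $\nabla F_0,\dots,\nabla F_D$ of $W$ are dependent. By \eqref{eq:ab},
\[
\alpha(\nabla F_i)=F_i(x),\qquad\beta(\nabla F_i)=F_i(y).
\]

\smallskip\noindent\emph{Step 1: $\det B_G$ is an integer multiple of $\Res_G$.}
Suppose that $x\in(\mathbb C^*)^E$ is a common zero of the $F_i$. For every $y\in(\mathbb C^*)^E$, the $D+1$ vectors $\nabla F_i$ lie in the kernel of $\alpha$, which is a proper subspace of $W$. So $B(x,y)=0$ for all $y$. This says that the nonzero vector $(x^f)_{f\in\Phi(G)}$ is in the left kernel of $B_G$. Hence $\Res_G$ divides $\det B_G$, and by Gauss's lemma it does so in $\Z[a]$. The entries of $B_G$ are linear in the coefficients of each $F_i$. Comparing degrees gives $\det B_G=c\,\Res_G$ with $c\in\Z$.

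\smallskip\noindent\emph{Step 2: no prime divides $c$.}
It suffices to show that $\det B_G$ takes a nonzero value over every algebraically closed field $k$. Let $X$ be the projective closure of the image $X^\circ$ of the map $x\mapsto[x^R]_R$ on $(k^*)^E$. Every nonnegative vector of $L$ is a sum of routes, so the Hilbert function of $X$ is the Ehrhart polynomial of $\F_G$. Thus $X$ has dimension $D$ and degree $V$. The routes generate $L$, which is a direct summand of $\Z^E$. So $X^\circ$ is a torus and the map $(k^*)^E\to X^\circ$ is smooth.

By Bertini's theorem, general $F_1,\dots,F_D$ meet $X$ transversally in $V$ distinct points of $X^\circ$. Lift them to $\xi_1,\dots,\xi_V\in(k^*)^E$, and choose $F_0$ that vanishes at none of these points.

Take $(x,y)=(\xi_i,\xi_j)$ with $i\ne j$. The vectors $(x^R)_R$ and $(y^R)_R$ are not proportional, so $\alpha$ and $\beta$ are independent on $W$. The $D$ vectors $\nabla F_1,\dots,\nabla F_D$ lie in their common kernel, which has dimension $D-1$. Hence $B(\xi_i,\xi_j)=0$.

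Take $x=y=\xi_i$. Now $\nabla F_j$ is the ordinary gradient of $F_j$ at $\xi_i$. The gradients of $F_1,\dots,F_D$ are independent by transversality, and they lie in the kernel of $\alpha$. On the other hand $\alpha(\nabla F_0)=F_0(\xi_i)\ne0$. Hence $B(\xi_i,\xi_i)\neq0$.

So the product of $V\times V$ matrices
\[
\bigl(\xi_i^{\,f}\bigr)_{i,f}\;B_G\;\bigl(\xi_j^{\,g}\bigr)_{g,j}=\bigl(B(\xi_i,\xi_j)\bigr)_{i,j}
\]
is an invertible diagonal matrix, and $\det B_G\ne0$. We conclude that $c=\pm1$.
\end{proof}

For example, the resultant of the Chan--Robbins--Yuen polytope on $n+2$ vertices is a determinant of size $C_1C_2\cdots C_{n-1}$, where $C_i$ is the $i$th Catalan number. For the complete multigraphs in \cite{MS}, the rows and the columns of $B_G$ are indexed by the flows counted by the two sides of the symmetry $M_n(a,b,c)=M_n(b,a,c)$ of the Morris constant term.

\section{Final remarks}\label{sec:final}

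\subsection{Nonregular triangulations}
Theorem~\ref{thm:main} needs no regularity, but Theorem~\ref{thm:rigid} needs it for one of the two triangulations. For $G(p,q)$ this hypothesis can be dropped \cite{GNP}. We do not know whether two distinct nonregular triangulations of a flow polytope can have the same matrix $\Theta_\tau$.

\subsection{Signs}
Example~\ref{ex:negative} shows that the Jacobian does not always assign a single flow to a unimodular simplex. It does not exclude some other rule, depending only on the simplex, that gives a bijection for every unimodular triangulation. We leave open whether such a rule exists, and for which graphs all Jacobians have nonnegative coefficients.

\subsection{Several sources and sinks}
Corollary~\ref{cor:Lidskii} treats mixed subdivisions when there are several sources and one sink. Our argument depends on the fact that a vertex of $\F_G$ is a single word in the edges. We know of no substitute for the Jacobian for polytopes such as the Birkhoff polytope, whose vertices are unions of several paths.

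\end{document}
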